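\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\QP}{\Q\mathrm P^1}
\newcommand{\Kh}{\mathrm{Kh}}\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Khr}{\widetilde{\mathrm{Kh}}}\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFT}{\mathrm{HFT}}\newcommand{\A}{\mathrm A}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{Thin arborescent links in Khovanov and knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the field of two elements, a knot can have thin knot Floer homology without having thin Khovanov homology. We prove that the two notions of thinness coincide for all arborescent links. The proof rests on a gluing theorem for Conway sums of arbitrary tangles, in which one arithmetic operation on slopes governs both theories. We derive this operation from convexity and parity properties of the immersed curve invariants $\HFT$ and $\Khr$.
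\end{abstract}
\maketitle

\section{Introduction}

Khovanov homology and knot Floer homology come from unrelated constructions, yet small knots are thin in one exactly when they are thin in the other. Manolescu and Ozsv\'ath showed that quasi-alternating links are thin in both \cite{MO}. Greene noted that the agreement persisted in all known examples \cite{Greene}, and Kotelskiy, Watson and Zibrowius checked it for knots with at most 14 crossings \cite[Section~7]{KWZ}. So one may ask
\begin{center}\emph{when do the two theories have the same thin links?}\end{center}

All coefficients are in $\F=\Z/2$. For a link $L$ with $|L|$ components, put
\[
r_{\Kh}(L)=\dim\Khr(L),\qquad r_{\HF}(L)=2^{1-|L|}\dim\HFK(L).
\]
In either theory $L$ is \textbf{thin} if its homology lies in one $\delta$-grading. Following \cite{KWZ}, it is an \textbf{A-link} if $r(L)=\det L$, that is, if its homology lies in $\delta$-gradings of one parity. Nahm proved that
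\begin{equation}\label{nahm}
r_{\HF}(L)\le r_{\Kh}(L)
\end{equation}
for every link \cite[Corollary~1.4]{Nahm}; the corresponding result over $\Q$ is due to Dowlin \cite{Dowlin}. Hence Khovanov A-links are Heegaard Floer A-links. The converse fails for the knot $16^n_{197566}$, and a twisted Whitehead double of the trefoil is a Heegaard Floer A-link that is not thin \cite[Section~7]{KWZ}.

We show that neither phenomenon occurs among \textbf{arborescent links}, the closures of the tangles generated from rational tangles by Conway sums and quarter turns.

\begin{theorem}\label{main}
For an arborescent link $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is Khovanov thin;
\item $L$ is Heegaard Floer thin;
\item $L$ is a Khovanov A-link;
\item $L$ is a Heegaard Floer A-link.
\end{enumerate}
\end{theorem}

Two-fold branched covers of arborescent links are graph manifolds. Under the analogy between thin links and L-spaces proposed in \cite{KWZ}, Theorem~\ref{main} is a counterpart of the L-space conjecture for graph manifolds \cite{BC,HRRW}.

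\subsection*{Thin links and Conway sums}
Write $Q_s$ for the rational tangle of slope $s\in\QP$, $T+T'$ for the Conway sum, and $T\cup T'$ for the numerator closure of $T+T'$. Put $T(s)=Q_{-s}\cup T$. Let $\A(T)$ and $\Theta(T)$ be the sets of slopes $s$ for which $T(s)$ is an A-link and thin, respectively.

The gluing theorems of \cite{KWZ} need one further piece of information at the ends of these sets: whether the curve invariant of $T$ has a special component there. We record it with \textbf{marked slopes} $s^\circ$ and $s^\bullet$.

\begin{definition}\label{defD}
The set $D(T)$ contains $s^\circ$ if $s\notin\A(T)$. It contains $s^\bullet$ if $T\cup T'$ fails to be an A-link for every tangle $T'$ whose invariant has a special component of slope $-s$.
\end{definition}

Definition~\ref{defsum} gives an explicit operation $\oplus$ on sets of marked slopes. It involves only the arithmetic of fractions.

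\begin{theorem}[Conway Sum Theorem]\label{sum}
For any Conway tangles $T_1$ and $T_2$,
\[
D_{\Kh}(T_1+T_2)=D_{\Kh}(T_1)\oplus D_{\Kh}(T_2)
\quad\text{and}\quad
D_{\HF}(T_1+T_2)\supseteq D_{\HF}(T_1)\oplus D_{\HF}(T_2).
\]
\end{theorem}

\begin{corollary}\label{closure}
The class of tangles with $D_{\HF}(T)=D_{\Kh}(T)$ is closed under Conway sums and quarter turns. It contains all arborescent tangles, and for these $D(T)$ is obtained from $D(Q_s)=\{s^\circ\}$ by applying $\oplus$ and $s\mapsto-1/s$.
\end{corollary}

Thus Heegaard Floer thinness of an arborescent link is characterized by its slopes, with no reference to a homology theory. The first case reads as follows, in the terminology of Definition~\ref{deflow}.

\begin{corollary}\label{mont}
For $a,b,c\in\Q$, the Montesinos link $L(a,b,c)=Q_a\cup(Q_b+Q_c)$ fails to be thin, in either theory, if and only if $(a^\circ,b^\circ,c^\circ)$ is both low and high.
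\end{corollary}

Theorem~\ref{sum} plays the role of S.~Rasmussen's formula for L-space intervals of Seifert pieces \cite{Ras}. Earlier work on thinness in this class includes computations for three-strand pretzel links \cite{Sta,Man,Eft,Var} and Issa's classification of quasi-alternating Montesinos links \cite{Issa}, which completed work in \cite{CO,QCQ}. Some thin Montesinos links are not quasi-alternating \cite{Greene}, so that classification does not determine thinness.

We do not characterize thin links in general. Question~7.2 of \cite{KWZ} asks whether the two notions agree over $\Q$. An arborescent knot satisfying the conditions of Theorem~\ref{main} is thin over $\Q$ in both theories, but we do not prove the converse.

\subsection*{How to read this paper}
Section~\ref{s:comb} is elementary: it defines $\oplus$ and proves a rigidity lemma for separately convex functions on a cube. Section~\ref{s:rev} collects the properties of the tangle invariants that we use. Section~\ref{s:mont} applies the rigidity lemma recursively to Montesinos links, and Section~\ref{s:sum} proves the results above. The examples in Section~\ref{s:ex} need only the definitions in Subsection~\ref{ss:marked}.

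\section{Isolating the combinatorics}\label{s:comb}

Write $x\in\Q$ as $p_x/q_x$ in lowest terms with $q_x>0$. Put
\[
\Delta(x,y)=q_xq_y(y-x),\qquad \Delta_+=\max(\Delta,0),\qquad \chi(a,b,c)=q_aq_bq_c(a+b+c).
\]
The substitution
\[
\Phi(a,b,c)=\Bigl(\frac{1-a}{1-2a},\ \frac b{1-2b},\ \frac c{1-2c}\Bigr)
\]
maps $(\half,1]\times[0,\half)^2$ bijectively onto $\Omega=(-\infty,0]\times[0,\infty)^2$. In each coordinate it is given by an element of $SL_2(\Z)$. All regions below are understood to consist of their rational points.

\subsection{Combinatorics of marked slopes}\label{ss:marked}
A marked slope is \textbf{finite} if its slope is not $\infty$. Negation keeps the mark.

\begin{definition}\label{deflow}
Let $(t_1,t_2,t_3)$ be finite marked slopes with slopes $s_1,s_2,s_3$. We define when this triple is \textbf{low}.
\begin{enumerate}[label=(L\arabic*)]
\item Suppose that some $t_i$ is $n^\circ$ with $n\in\Z$. The triple is low if and only if $\sum s_i<0$, or $\sum s_i=0$ and the other two marks agree.
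\item Otherwise write $s_i=n_i+f_i$ with $n_i\in\Z$ and $0<f_i\le1$, and put $e=\sum n_i$. The triple is low if $e\le-2$, and is not low if $e\ge0$. If $e=-1$, reorder so that $f_1\ge f_2\ge f_3$.
\begin{enumerate}[label=(\roman*)]
\item If $f_1\le\half$, it is low if and only if all $t_i$ with $f_i=\half$ have the same mark.
\item If $f_1+f_2>1$, it is not low.
\item Otherwise it is low if and only if $\Phi(f_1,f_2,f_3)$, with the same marks, is low.
\end{enumerate}
\end{enumerate}
The triple is \textbf{high} if $(-t_1,-t_2,-t_3)$ is low.
\end{definition}

The recursion terminates because (iii) decreases denominators. A triple is low if $\sum s_i\le-1$, and is not low if $\sum s_i>2$.

An \textbf{interval} is a set of finite marked slopes that contains every marked slope lying strictly between two of its members. For intervals $I$ and $J$, let $I\boxplus J$ be the set of finite $t$ such that $I\times J\times\{-t\}$ contains a low triple and a high triple, possibly different ones.

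\begin{definition}\label{defsum}
For non-empty sets $D_1,D_2$ of marked slopes, define $D_1\oplus D_2$ as follows.
\begin{itemize}
\item It contains $\infty^\circ$ if and only if $D_1$ or $D_2$ does.
\item It contains $\infty^\bullet$ if and only if both sets contain $\infty^\circ$, or one contains $\infty^\bullet$ and the other is not $\{\infty^\circ\}$.
\item If $D_1\cap D_2$ contains $\infty^\circ$ or $\infty^\bullet$, it contains every finite marked slope. Otherwise let $E$ be the union of the sets $I\boxplus J$ over intervals $I\subseteq D_1$ and $J\subseteq D_2$. The finite part of $D_1\oplus D_2$ is then the \textbf{completion} of $E$: we add $s^\bullet$ whenever $x^\circ\in E$ for all $x$ in a neighbourhood of $s$.
\end{itemize}
\end{definition}

\subsection{Convex functions on a cube}
Call a function $h$ of $x$ \textbf{convex} if $h(x)/q_x$ is convex and piecewise linear. Both this notion and $\Delta$ are preserved by substitutions in $SL_2(\Z)$ that keep denominators positive. If $x$ is the mediant of Farey neighbours $x'$ and $x''$, a convex function satisfies $h(x)\le h(x')+h(x'')$.

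On the cube $[0,1]^3$ put
\[
\chi_1(a,b,c)=\chi(a,b,c-1),\qquad \psi(a,b,c)=4p_ap_bp_c-\chi_1(a,b,c).
\]
Both are linear in each vector $(q_x,p_x)$. Expanding shows that $\psi=-\chi\circ\Phi$ on the domain of $\Phi$, and that $\psi>0$ on $[0,\half]\times[0,\half)^2$.

\begin{definition}\label{adm}
A function $G$ on $[0,1]^3$ is \textbf{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item On each line where two coordinates are fixed, $G=G^\circ+\beta$, where
\[
G^\circ(x)=\sum_\sigma w_\sigma\Delta_+(x,\sigma)
\]
is a finite sum over \textbf{kinks} $\sigma\in(0,1]$ with \textbf{weights} $w_\sigma>0$. Here $\beta\ge0$, and $\beta$ vanishes where $\chi_1$ is odd and at every $x\in(0,1)$ that is not a kink.
\item If the fixed coordinates do not both have even denominator, then kinks $\sigma<1$ have integer weights, and $\beta(\sigma)>0$ at those of weight one.
\item On the boundary of the cube, $G=\max(-\chi_1,0)$ where $\chi_1\ne0$, and $G>0$ where $\chi_1=0$.
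\item $G(\half,\half,\half)>0$.
\end{enumerate}
\end{definition}

By (A1) and (A3), positivity of $G$ persists when a coordinate is decreased. We refer to this as \emph{monotonicity}. Comparing with a face gives
\begin{equation}\label{pairs}
G=0\quad\text{if two of the coordinates have sum greater than }1.
\end{equation}

\begin{lemma}[Rigidity]\label{cube}
Let $G$ be admissible and let $b,c<\half$.
\begin{enumerate}
\item If $a<\half$, then $G(a,b,c)=\psi(a,b,c)$.
\item For every $a$, we have $G(a,b,c)\ge\psi(a,b,c)$.
\item If $a>\half$ and some coordinate of $\Phi(a,b,c)$ is an integer, then $G=\max(\psi,0)$ when $\psi\ne0$, and $G>0$ when $\psi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_n=n/(2n+1)$ and $z_n=1-y_n$, so that $\Phi(z_k,y_n,y_m)=(-k,n,m)$. The hypotheses are symmetric in the three coordinates. On the boundary of the cube the statements follow from (A3).

\emph{Step 1: the line $(x,y_n,\half)$.}
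At $x=0$ we have $\chi_1=-1$, so $\sum w_\sigma p_\sigma=G^\circ(0)=1$. By \eqref{pairs} all kinks are at most $\half$. By (A4) and monotonicity, one of them is at least $\half$. So $\half$ is the only kink, and it has weight one. Consequently $G(\half,y_n,y_m)=1$ for all $n,m\ge0$.

\emph{Step 2: the line $(x,y_n,y_m)$.}
Let $n\ge1$. Since $\chi_1$ is odd at $x=\half$, we have $G^\circ(\half)=1$. So exactly one kink exceeds $\half$; it has weight one and equals $z_k$ for some $k=k(n,m)\ge1$. By (A2) and (A1), $\chi_1$ is even at this kink, which says that $k\equiv n+m\pmod 2$. On the face $n=0$ the kink is $z_m$, so put $k(0,m)=m$. Monotonicity gives $k(n+1,m)\ge k(n,m)$, and parity then gives $k\ge n+m$.

On the other hand, this kink contributes $k+1$ to $G^\circ(0)$, and $G^\circ(0)\le G(0,y_n,y_m)=n+m+1$. Hence $k=n+m$, and there are no other kinks. So on this line
\[
G^\circ=\Delta_+(x,z_{n+m})=\max(\psi,0).
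\]

\emph{Step 3: parts (1) and (2).}
Fix $a<\half$ and $c=y_m$, and use the coordinate $B=b/(1-2b)$. The convex function $G^\circ-\psi$ is non-positive at every integer $B\ge0$, and is zero at all but finitely many of them. So it vanishes for all $B\ge0$. There are therefore no kinks in $(0,\half)$, and $G=\psi$ there. Repeating the argument in the coordinate $c$ proves (1). Part (2) follows from (1) by convexity in $a$.

\emph{Step 4: part (3) when $b=y_n$.}
Let $n\ge1$. On the line $(x,y_n,c)$ we have $\psi=\Delta(x,v)$ for some $v\in(\half,1)$. We claim that $G^\circ=\Delta_+(x,v)$. We use induction on the denominator of $C=c/(1-2c)$; Step~2 treats integral $C$.

Otherwise $C$ is the mediant of its Farey parents, which correspond to $c'<c''$. Their zeros $v'>v''$ are Farey neighbours with mediant $v$. For the dense set of $x$ at which $\chi_1(x,y_n,c)$ is odd, convexity in the third coordinate gives
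\[
G(x,y_n,c)\le G(x,y_n,c')+G(x,y_n,c'').
\]
Together with (2) and the inductive hypothesis, this yields
\[
\Delta_+(x,v)\le G^\circ(x)\le\Delta_+(x,v')+\Delta_+(x,v'').
\]
The two bounds agree outside $(v'',v')$, and they give $G^\circ(v'')=1$. So exactly one kink $\sigma$ exceeds $v''$. It has weight one, and $\Delta(v'',\sigma)=1$ and $v\le\sigma\le v'$. Thus $\sigma\in\{v,v'\}$. At $v'$ we have $\chi_1\equiv\psi=-1\pmod2$, so (A1) and (A2) exclude $v'$. This proves the claim, and (3) follows from (A2). The case $c=y_m$ is symmetric.

\emph{Step 5: part (3) when $a=z_k$.}
Let $k\ge1$ and consider the lines $(z_k,b,x)$. Step~4 determines $G$ on these lines when $B$ is an integer, with \eqref{pairs} covering $x\ge\half$. For $B\ge k$, monotonicity then gives $G=0$ for $x>0$, as required. For $0\le B\le k$, run the induction of Step~4 on the denominator of $B$. The zeros $v''<v<v'$ now lie in $[0,\half)$, and the same argument applies.
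\end{proof}

\section{The tangle invariants $\HFT$ and $\Khr$}\label{s:rev}

The invariants $\HFT(T)$ \cite{Zib,ZibSym} and $\Khr(T)$ \cite{KWZcurves,KWZmut} are finite collections of immersed curves. Each component has a slope and is either rational or special. We follow the account in \cite[Sections~3--6]{KWZ}, and speak of the \emph{components of $T$} once a theory is chosen. Statements that do not name a theory hold in both.

A rational component of $\HFT(T)$ is \textbf{inhibited} if it pairs trivially with the invariant of the rational tangle of the same slope. No component of $\Khr(T)$ is inhibited. The \textbf{label} of a component of slope $s$ is $s^\bullet$ if it is special, and $s^\circ$ if it is rational and not inhibited.

\subsection{Gluing and geography}
A component of slope $p/q$ determines a primitive vector $v=\pm(q,p)$, whose sign records its $\delta$-grading modulo~2. These vectors are well defined up to one overall sign. A component also has a \textbf{weight} $w>0$. For $\Khr$ this is its length. For $\HFT$ it is $2^{-c}n$ for a rational curve with an $n$-dimensional local system, and $2^{1-c}n$ for a special curve $\mathbf s_n$, where $c$ counts the closed components of $T$.

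Put $\langle v,v'\rangle=pq'+p'q$. Let $\varepsilon=1$ for $\Khr$ and $\varepsilon=\half$ for $\HFT$. We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Pairing.} Up to a tensor factor in a single $\delta$-grading, the homology of $T\cup T'$ is a direct sum over pairs of components. A pair with $\langle v,v'\rangle\ne0$ contributes $ww'|\langle v,v'\rangle|$ to $r$, in the parity given by the sign of $\langle v,v'\rangle$. The other pairs contribute equally to both parities. A rational and a special component of opposite slopes contribute nothing. If $T$ and $T'$ have components with opposite labels, the contribution of such pairs is non-zero \cite[Lemmas~4.20, 4.22 and~6.10]{KWZ}. For $\HFT$ the decomposition also respects the relative Alexander grading \cite[Theorem~5.9]{Zib}.

\item \emph{Weights.} If $T$ has no closed component, its weights are integers. A component of weight one is then the curve of a rational tangle, and it contributes $\varepsilon$ to each parity of the filling along its own slope. For $\HFT$, the special components of a given slope then have total weight divisible by four, since they occur in conjugate pairs \cite[Theorem~3.10]{KWZ}. If $T$ has one closed component, its weights lie in $\varepsilon\Z$, and a component of weight $\varepsilon$ is the curve of a rational tangle.

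\item \emph{Filling spaces.} The set $\A(T)$ is empty, a point or an interval. It is an interval exactly when the vectors of $T$ lie in an open half-plane, and then its interior is the complement of the slopes in their convex cone. If $\Theta(T)$ has more than two points, then $\Theta(T)=\A(T)$ \cite[1.8--1.10]{KWZ}.

\item \emph{Gluing.} The link $T\cup T'$ is an A-link if and only if $\A(T)\cup-\A(T')=\QP$ and, at each common endpoint of these two sets, the components of that slope pair trivially. The same statement holds for thin links, with $\Theta$ in place of $\A$, unless both tangles are exceptional \cite[Theorems~1.12 and~1.15]{KWZ}. From its definition, an exceptional tangle has a rational filling that is an A-link but is not thin.

\item \emph{Models.} The invariants are natural under reframing and mirroring. In both theories the $(2,-3)$-pretzel tangle has one rational component, of weight one, and its other components are special and share one slope \cite[Table~1]{KWZ}. Reframing and mirroring it gives the following. For any Farey neighbours $s,s'$ and either arc between them, there is a tangle whose cone is that arc, with special slope $s$ and rational slope $s'$. We call these tangles \textbf{models}.
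\end{enumerate}

By (F1), $d(T)=\sum wv$ is the determinant vector of $T$: we have $\det(T\cup T')=|\langle d(T),d(T')\rangle|$. If $d(T)=(q,p)$ and $d(T')=(q',p')$, then $d(T+T')=\pm(qq',pq'+p'q)$.

\begin{lemma}\label{conn}
If $T$ has a rational component of slope $s$, then $T$ connects its four ends as $Q_s$ does.
\end{lemma}

For $\HFT$ this is \cite[Lemma~3.11]{KWZ}. For $\Khr$, components of odd length are treated in \cite{KWZmut}. We need all lengths, and adapt Jaeger's argument for moving weights in twisted Khovanov homology \cite{Jae}.

\begin{proof}
Suppose that the connectivities differ. Then the two arcs of $Q_{-s}$ lie on one component of $L=T(s)$. Let $u$ be the vector of $Q_{-s}$, let $u_0$ be a Farey neighbour of $u$, and let $L_n$ be the filling along $u_0+nu$. By (F1), $r(L_n)=n\rho+O(1)$, where $\rho=\sum w|\langle v,u\rangle|$. A rational component of slope $s$ would give $r(L)>\rho$.

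Let $(C,d)$ be the unreduced Khovanov complex of $L$, and let $x,y$ be the dot actions on the two arcs. The link $L_n$ has a twist region with $n$ crossings. By the standard simplification of such a region \cite{BN}, its complex is, up to a piece of bounded rank,
\[
C\otimes\F[\theta]/(\theta^n)\quad\text{with differential}\quad d+\theta(x+y).
\]
Let $x'$ be the dot obtained by sliding $x$ past a crossing, and let $h$ be the reverse saddle at that crossing. Then $dh+hd=x+x'$, $h^2=0$, $hx=hx'$, and $h$ commutes with dots. Hence conjugation by $1+\theta h$ replaces $x$ with $x'$ in the differential. Sliding $x$ to $y$ leaves the differential $d$. Over $\F$ the unreduced rank is twice the reduced rank, so $r(L_n)=n\,r(L)+O(1)$. Thus $r(L)=\rho$.
\end{proof}

\subsection{Gluing with marked slopes}
Call $T$ \textbf{flat} of slope $s$ if all its components have the same vector, of slope $s$, and one of them is special.

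\begin{lemma}\label{D}\leavevmode
\begin{enumerate}
\item If $T$ has a special component of slope $s$, or if $s\notin\overline{\A(T)}$, then $s^\bullet\in D(T)$. If neither holds and $\A(T)$ is an interval, then $T\cup M$ is an A-link for some model $M$ with special slope $-s$, so $s^\bullet\notin D(T)$.
\item If $D(T)$ meets $-D(T')$, then $T\cup T'$ is not an A-link. The converse holds for $\Khr$. It also holds for $\HFT$ if $T'$ is rational or a model.
\item If $s^\bullet\in D(T)$, then either $T$ is flat of slope $s$, or $D(T)\supseteq D(M)$ for models $M$ with special slope $s$ and arbitrarily short arcs.
\item $D_{\HF}(T)\subseteq D_{\Kh}(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first case follows from (F1). In the second, a tangle $T'$ with a component of slope $-s$ does not have $-s$ in the interior of $\A(T')$, so (F4) applies. For the last statement, choose a model whose arc, apart from $-s$, lies in the interior of $-\A(T)$, and apply (F4).

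(2) A common element marked $\circ$ violates (F4). Suppose there is none, and that $s^\bullet$ is common. Since $\A(T)\cup-\A(T')=\QP$, one of these two sets is an interval with $s$ in its closure. By (1), the corresponding tangle has a special component there, and Definition~\ref{defD} applies. Conversely, a failure of (F4) gives a common element unless it comes from two inhibited components.

(3) If a punctured one-sided neighbourhood of $s$ misses $\A(T)$, choose the arc of $M$ on that side and use (1). Otherwise $\A(T)$ is an interval containing a punctured neighbourhood of $s$. By (1), $T$ has a special component of slope $s$, and by (F3) it is flat.

(4) For the mark $\circ$, use \eqref{nahm}. Suppose that $s^\bullet\notin D_{\Kh}(T)$. By (1), $s\in\overline{\A_{\Kh}(T)}$ and $\Khr(T)$ has no special component of slope $s$. If $\A_{\Kh}(T)$ were $\{s\}$, there would be no component of slope $s$ at all, and the vectors would lie in an open half-plane, contrary to (F3). So $\A_{\Kh}(T)$ is an interval. The link $T\cup M$ from (1) is a Heegaard Floer A-link by \eqref{nahm}, so $s^\bullet\notin D_{\HF}(T)$.
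\end{proof}

Part (2) has a consequence that we call \emph{replacement}. Suppose that $M$ is a model with $D(M)\subseteq D(T)$. If $M\cup X$ is not an A-link, then neither is $T\cup X$.

\section{Thin Montesinos links}\label{s:mont}

\subsection{Bounded tangles}
Call $T$ \textbf{bounded} if the overall sign can be chosen so that all its vectors have $q>0$. We always make this choice, and write $\ell(T)$ for the least slope of a component. By (F1) and Lemma~\ref{D}(1), $D(T)$ then consists of the marked slopes strictly between the two extreme slopes, together with the labels of the components with extreme slope.

A sum of bounded tangles is bounded. Indeed, by (F1) its integer fillings $n$ are A-links for all large $|n|$, and its determinant vector has $q\ne0$.

For bounded $T_1,T_2,T_3$, let $L=T_1\cup(T_2+T_3)$ and put
\[
F(T_1,T_2,T_3)=\half\bigl(r(L)-\langle d(T_1),d(T_2+T_3)\rangle\bigr).
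\]
This is invariant under cyclic permutations. It measures the \textbf{odd part} of the homology, the parity to which pairs with $\langle v,v'\rangle<0$ contribute. The link $L$ fails to be an A-link exactly when $F>0$ for both the triple and its mirror. By (F1),
\begin{equation}\label{overlap}
F(T_1,T_2,T_3)>0\iff
\begin{array}{l}\ell(T_1)+\ell(T_2+T_3)<0,\text{ or this sum is zero and}\\
\text{components with these slopes pair non-trivially.}\end{array}
\end{equation}

For a finite marked slope $t$ of slope $s$, let $M(t)$ be $Q_s$ if $t=s^\circ$. If $t=s^\bullet$, let it be a bounded model with special slope $s=\ell(M(t))$. The following is immediate from \eqref{overlap}, and holds in each of the three slots.

\begin{lemma}\label{reduce}
Positivity of $F(M(t),T_2,T_3)$ does not depend on the choice of model. It persists when $t$ is replaced with a marked slope of smaller slope. If $t\in D(T_1)$, it implies $F(T_1,T_2,T_3)>0$. For $\Khr$, conversely, $F(T_1,T_2,T_3)>0$ implies $F(M(t),T_2,T_3)>0$ for some $t\in D(T_1)$.\qed
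\end{lemma}

\subsection{Three rational tangles}
Write $F(a,b,c)=F(Q_a,Q_b,Q_c)$, a symmetric function on $\Q^3$. For fixed $b$ and $c$, (F1) gives
\begin{equation}\label{form}
F(a,b,c)=\sum_\sigma w_\sigma\Delta_+(a,\sigma)+\beta(a).
\end{equation}
Here $w_\sigma$ is the total weight of the components of $Q_b+Q_c$ of slope $-\sigma$, and $\beta(a)\ge0$ comes from the rational components of slope $-a$. Lemma~\ref{conn} restricts $\beta$ as follows.
\begin{enumerate}[label=(P)]
\item If $q_b,q_c$ are not both even, then $Q_b+Q_c$ has no closed component, and a rational component of slope $-a$ forces $\chi(a,b,c)$ to be even. If both are even, it has one closed component, and a rational component of slope $-a$ forces $q_a$ to be even.
\end{enumerate}

\begin{definition}
A \textbf{chart} is a map $g\colon\Omega\to\Q^3$ with the following properties.
\begin{itemize}
\item Up to a permutation, it acts on each coordinate by an element of $SL_2(\Z)$ that keeps denominators positive.
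\item It preserves the parities of the denominators and of $\chi$.
\item At points with an integer coordinate, $F\circ g=\max(-\chi,0)$ if $\chi\ne0$, and $F\circ g>0$ if $\chi=0$.
\end{itemize}
\end{definition}

A triple with an integer coordinate gives a two-bridge link of determinant $|\chi|$. So translations by integer vectors with coordinate sum zero are charts.

When working in a chart we write $F$ for $F\circ g$. Formula \eqref{form} and property (P) remain valid, except that kinks above the range of the chart contribute a linear term. There are no such kinks on a line along which $F$ vanishes somewhere.

A unit cube $(n_1,n_2,n_3)+[0,1]^3\subset\Omega$, with $n_i\in\Z$, has \textbf{level} $\sum n_i$. Every cube of level $-2$ in $\Omega$ lies directly below a cube of level $-1$ in $\Omega$, in the first coordinate.

\begin{proposition}\label{charts}
Fix a chart and a cube of level $-1$, and translate coordinates so that this cube is $[0,1]^3$. Then
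\[
G(a,b,c)=F(a,b,c)\quad\text{and}\quad G'(a,b,c)=F(-a,1-b,1-c)-\chi_1(a,b,c)
\]
are both admissible.
\end{proposition}

\begin{proof}
In the translated coordinates, $F$ is known at all points of $(-\infty,1]\times[0,\infty)^2$ with an integer coordinate. It equals $\max(-\chi_1,0)$ there, unless $\chi_1=0$. This gives (A3) for both functions. For $G$, properties (A1) and (A2) follow from \eqref{form}, (P) and (F2).

For $G'$, fix $b,c\in[0,1]$. The defining formula vanishes at all integers $a\ge2$. So its convex part vanishes for $a\ge2$, and is therefore non-negative for all $a\ge0$. Hence $G'\ge0$ on the cube. On any coordinate line the convex part of $G'$ is thus non-negative. It vanishes at $x=1$ by (A3), so it has the form required in (A1). The rest of (A1) and (A2) follow as for $G$.

It remains to prove (A4). Consider $G$ or $G'$ along a coordinate line through the centre of the cube. The endpoint $x=0$ is a kink of weight one within its face, so the value there is $\varepsilon$ by (F2). Along our line, $\beta(0)=0$ by (P), so $\sum w_\sigma p_\sigma=\varepsilon$. By (F2) there is just one kink $1/m$, and it comes from the curve of a rational tangle. Hence $\beta(1/m)>0$, and $m$ is even by (P). We must show that $m=2$.

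\emph{Khovanov homology.} Along the line $(a,\half,\half)$, the function $F$ has kinks of weight one at $1/m$ and $-1/m'$, one from each of $G$ and $G'$. At negative integers $F=-4a$, so $\sum w_\sigma q_\sigma=4$. Thus $m+m'\le4$, and $m=m'=2$.

\emph{Knot Floer homology.} Consider $F$ along $(a,b,\half)$, with $b=\frac13$ for $G$ and $b=\frac23$ for $G'$. Upper signs refer to the first case. All integers $a$ give knots, and at these $F=\max(\pm1-6a,0)$. So the kinks lie between $0$ and $\pm1$, and
\[
\sum w_\sigma(q_\sigma,p_\sigma)=(6,\pm1).
\]
There is therefore one kink $\pm1/\mu$ of weight one, and the remaining weight $6-\mu$ lies at $0$. By (P), $\mu$ is even and the components at $0$ are special. By (F2), $\mu\in\{2,6\}$.

Suppose that $\mu=6$, and let $K$ be the knot at the point $(-2,b,\half)$. We compute the odd part of $\HFK(K)$ in two ways.

Along the first coordinate, the only kink is $\pm\frac16$. So the odd part comes from pairing the curves of two rational tangles. By (F1) it has the same Alexander breadth as the knot Floer homology of the two-bridge knot determined by the slopes $-2$ and $\pm\frac16$. This knot has fraction $13/6$ or $11/6$, and has genus one.

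Along the second coordinate, $F(-2,x,\half)=\Delta_+(x,\frac52)$ for $x\ge0$ with $x\ne\frac52$. Again there is a single contributing kink, of weight one. The corresponding two-bridge knot is determined by $b$ and $\frac52$. It is $6_3$ (fraction $13/5$) or $6_2$ (fraction $11/3$), and has genus two. The breadths disagree, so $\mu=2$.

Hence $G$ and $G'$ are positive at $(\half,\frac13,\half)$. On the line $(\half,x,\half)$ this gives $1/m\ge\frac13$, so $m=2$.
\end{proof}

Lemma~\ref{cube} now has two consequences in any chart.
\begin{enumerate}[label=(C\arabic*)]
\item $F>0$ in the interior of every cube of level $-2$. Indeed, part (1) for $G'$ gives $F(-a,1-b,1-c)=4p_ap_bp_c>0$ on $(0,\half)^3$, and positivity persists as coordinates decrease.
\item Composing $\Phi^{-1}$ with any permutation of the coordinates of a cube of level $-1$, and then with the chart, gives another chart. This is part (3), together with $\psi=-\chi\circ\Phi$.
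\end{enumerate}

\subsection{Marked triples}
\begin{proposition}\label{lowprop}
In both theories, $F(M(t_1),M(t_2),M(t_3))>0$ if and only if $(t_1,t_2,t_3)$ is low.
\end{proposition}

\begin{proof}
Call a triple \emph{positive} if this value of $F$ is positive. We show, for every chart and every marked triple in the interior of $\Omega$, that its image is positive exactly when it is low. Every triple lies in the interior of a translation chart, so this suffices. We use induction on the sum of the denominators.

Besides the monotonicity in Lemma~\ref{reduce}, we use the following principle.
\begin{enumerate}[label=(S)]
\item Fix two slots, and let $X$ be the sum of their tangles. Suppose that the triple is positive with $x^\circ$ in the remaining slot, for all $x<s$ close to $s$. If $X$ and $Q_s$ have different connectivity, then it is positive with $s^\bullet$.
\end{enumerate}
Indeed, in the original coordinates $\ell(X)\le-s$. If equality holds, the components of that slope are special by Lemma~\ref{conn}.

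Call a tangle \emph{vertical} if it has the connectivity of $Q_\infty$. The tangle $Q_s$ is vertical exactly when $q_s$ is even, and a sum is vertical exactly when a summand is. A model with special slope $s$ has the connectivity of its rational slope. This differs from that of $Q_s$, and either of the other two connectivities may be chosen.

\emph{Case (L1).} Say $t_1=n^\circ$. If all marks are $\circ$, the claim is part of the definition of a chart. If $\sum s_i\ne0$, perturb the slopes marked $\bullet$ and use monotonicity. Let $\sum s_i=0$. On the line $(s_1,s_2,x)$ the highest kink is $s_3$, and it has weight one. So the marks $(\circ,\circ,\bullet)$ are not positive, and likewise $(\circ,\bullet,\circ)$. The marks $(\circ,\bullet,\bullet)$ are positive by (S), because adding a non-vertical tangle permutes the three connectivities. This argument also applies when $s_1$ is on the boundary of its range.

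\emph{Case $e\ge0$.} The triple lies above a point with an integer coordinate and $\chi>0$, so it is not positive.

\emph{Case $e\le-2$.} By monotonicity we may assume that $e=-2$, and that all $f_i=1$ and all marks are $\bullet$. Start from (C1) and apply (S) in the three slots in turn. At the first step take one of the other slopes to have even denominator. At the next two steps take the first model to be vertical.

\emph{Case (ii).} Lower the slopes slightly and apply \eqref{pairs}.

\emph{Case (i).} Let $j$ be the number of indices with $f_i=\half$. If $j\le1$, raise the slopes slightly and apply Lemma~\ref{cube}(2). Now let $j\ge2$.

If two of these indices have different marks, lower the remaining entry to $f=0$ with the mark $\circ$. The result is not positive by (L1), so neither is the original triple. If all these indices are marked $\circ$, use (A4). If all are marked $\bullet$, apply (S), first for $j=2$ and then for $j=3$. Here the models at $f_i=\half$ are not vertical. For $j=2$, monotonicity lets us take the third entry to be marked $\circ$ and to have odd denominator.

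\emph{Case (iii).} Apply the inductive hypothesis in the chart given by (C2).
\end{proof}

Combining this with Lemma~\ref{reduce} gives the form we shall use.

\begin{corollary}\label{box}
Let $T_1,T_2,T_3$ be bounded. If $D(T_1)\times D(T_2)\times D(T_3)$ contains a low triple, then $F(T_1,T_2,T_3)>0$. For $\Khr$ the converse holds. The same statements hold for high triples and the mirror tangles.\qed
\end{corollary}

It also follows that lowness persists when a slope decreases. In particular each set $I\boxplus J$ is an interval.

\section{Thin fillings of Conway sums}\label{s:sum}

\begin{lemma}\label{infty}
If $\infty^\bullet\in D(T)\cap D(T')$, then no finite filling of $T+T'$ is an A-link.
\end{lemma}

\begin{proof}
By Lemma~\ref{D}(3) and replacement, we may assume that each tangle is flat or a model, with special slope $\infty$. Then all their vectors can be taken to have $q\ge0$. An integer filling of $T+T'$ is the union of $T$ with a twisted copy of $T'$, and twisting fixes the slope $\infty$. By (F1) no such filling is an A-link, and $r-\det$ is bounded as the integer varies.

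This bound implies that the vectors of $T+T'$ do not have both signs of $q$. If a finite slope were in $\A(T+T')$, then all integers on one side of it would be too, by (F1). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sum}]
Write $D_i=D(T_i)$ and $X=T_1+T_2$. We prove $D_1\oplus D_2\subseteq D(X)$ in both theories, and the reverse inclusion for $\Khr$. Every argument applies to either order of the summands.

\medskip\noindent\textbf{Step 1: both tangles are bounded.}
Let $t$ be finite. By \eqref{overlap}, $F(T_1,T_2,M(-t))>0$ says that $\ell(X)$ is less than the slope of $t$, or equals it and $X$ has a component labelled $t$. The mirror condition says the same about the greatest slope of $X$. Together these conditions are equivalent to $t\in D(X)$. Lemma~\ref{reduce} and Proposition~\ref{lowprop} therefore give $D(X)\supseteq D_1\boxplus D_2$, with equality for $\Khr$. Completion adds nothing to $D(X)$, by Lemma~\ref{D}(1).

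As an instance, Definition~\ref{deflow} gives $D_{\Kh}(Q_{1/3}+Q_{2/3})=\{1^\circ,1^\bullet\}$. After reframing, every set $\{s^\circ,s^\bullet\}$ is therefore $D_{\Kh}$ of some tangle.

\medskip\noindent\textbf{Step 2: the slope $\infty$.}
Since $X(\infty)=T_1(\infty)\#T_2(\infty)$, and both $r$ and $\det$ are multiplicative, the rule for $\infty^\circ$ holds.

If both $D_i$ contain $\infty^\circ$, then so does $D(T_2+T')$ for every $T'$. By Lemma~\ref{D}(2), $X\cup T'=T_1\cup(T_2+T')$ is never an A-link, so $D(X)$ contains everything. If both $D_i$ contain $\infty^\bullet$, then $D(X)$ contains all finite marked slopes, by Lemmas~\ref{infty} and~\ref{D}(1).

Suppose that $\infty^\bullet\in D_1$ and $D_2\ne\{\infty^\circ\}$. Let $T'$ have a special component of slope $\infty$. If $D_2$ contains a finite $s^\circ$, then $T_2\cup(T'+T_1)$ is not an A-link, by Lemma~\ref{infty}. If it does not, then $D_2=\{\infty^\circ,\infty^\bullet\}$. In that case $D_1$ contains either a finite $s^\circ$, and we exchange the two tangles, or $\infty^\circ$, which was treated above. Hence $\infty^\bullet\in D(X)$.

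Conversely, suppose for $\Khr$ that $\infty^\bullet\notin D_1\oplus D_2$. We find a model $M$ with special slope $\infty$ such that $X\cup M$ is an A-link. Up to exchanging the tangles, there are two cases.

First, suppose that $D_1=\{\infty^\circ\}$ and $\infty^\circ\notin D_2$. By Lemma~\ref{D}(2) we may replace $T_1$ with $Q_\infty$. The link becomes $T_2(\infty)\#M(\infty)$, which is an A-link.

Second, suppose that $T_2$ is bounded and $\infty^\bullet\notin D_1$. Then $D_1$ misses a punctured one-sided neighbourhood $U$ of $\infty$. By Step~1, $D(T_2+Q_x)$ stays within a fixed distance of $x$. So Lemma~\ref{D} shows that $-D(T_2+M)\subseteq U\cup\{\infty^\bullet\}$ when the arc of $M$ is short and on the appropriate side. Then $T_1\cup(T_2+M)$ is an A-link.

\medskip\noindent\textbf{Step 3: finite slopes when $T_1$ is not bounded.}
We may assume that $D_1$ and $D_2$ share no element of slope $\infty$. We argue first when $T_2$ is bounded, and then in general. By (F3), each maximal interval $I\subseteq D_1$ is unbounded above or below. In the definition of $I\boxplus J$, the existence of a high triple is automatic if $I$ is unbounded above. The existence of a low triple is automatic if $I$ is unbounded below.

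Let $E$ be as in Definition~\ref{defsum}, and let $P$ be a bounded tangle. We claim:
\begin{quote}
If $D(P)$ meets $-E$, then $X\cup P$ is not an A-link. For $\Khr$ the converse holds.
\end{quote}

Let $t_3\in D(P)$ with $-t_3\in I\boxplus J$, where $I$ and $J$ are maximal. After mirroring, $I$ is unbounded above. Choose a low triple $(t_1,t_2,t_3)$ with $t_1\in I$ and $t_2\in J$. It suffices to show that $D(T_2+P)$ meets $-I$.

If $T_2$ is bounded, then $F(M(t_1),T_2,P)>0$ by Corollary~\ref{box}. By \eqref{overlap}, $D(T_2+P)$ contains $-t_1$ or an element of smaller slope, and all these lie in $-I$. If $T_2$ is not bounded, the case already treated gives $D(T_2+P)\supseteq J\boxplus D(P)$. This set contains $-t_1$ when $J$ is unbounded above. It contains every sufficiently negative marked slope when $J$ is unbounded below. In both cases it meets $-I$.

Conversely, suppose that $X\cup P$ is not a Khovanov A-link. Lemma~\ref{D}(2) gives $t_1\in D_1$ with $-t_1\in D(T_2+P)$. By Step~2, $t_1$ is finite. By Step~1 or the case already treated, $-t_1$ lies in the completion of a union of sets $J\boxplus D(P)$. If $t_1=s^\bullet$ was added by completion, we may replace it with an element of $D_1$ marked $\circ$ at or near $s$, by Lemma~\ref{D}(3).

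So $\{t_1\}\times J\times D(P)$ contains a low triple and a high triple, for some $J$. Let $I\subseteq D_1$ be the maximal interval containing $t_1$. If $I$ is unbounded above, the last entry of the low triple lies in $-(I\boxplus J)$. Otherwise the last entry of the high triple does. This proves the claim.

Taking $P=Q_{-s}$ settles the marked slopes $s^\circ$. If $s^\bullet\in E$, the claim applies to all bounded models and all flat tangles with special slope $-s$. By Lemma~\ref{D}(3) and replacement, $s^\bullet\in D(X)$. Elements added by completion lie in $D(X)$ by Lemma~\ref{D}(1).

Finally, suppose that $s^\bullet\in D_{\Kh}(X)\smallsetminus E$ is finite. Apply the converse to models with special slope $-s$ and short arcs on either side, and to a tangle with $D_{\Kh}=\{-s^\circ,-s^\bullet\}$. It shows that $E$ contains $s^\circ$, and elements arbitrarily close to $s$ on both sides. Since $E$ is a finite union of intervals, $s^\bullet$ belongs to its completion.
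\end{proof}

\begin{proof}[Proof of Corollary~\ref{closure}]
Quarter turns act by $s\mapsto-1/s$ in both theories. If the two theories agree on $T_1$ and $T_2$, then Theorem~\ref{sum} and Lemma~\ref{D}(4) give
\[
D_{\Kh}(T_1+T_2)=D(T_1)\oplus D(T_2)\subseteq D_{\HF}(T_1+T_2)\subseteq D_{\Kh}(T_1+T_2).
\]
For rational tangles, $D(Q_s)=\{s^\circ\}$ in both theories.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $L=T(0)$ with $T$ arborescent. Then $L$ is an A-link exactly when $0^\circ\notin D(T)$. So (3) and (4) are equivalent by Corollary~\ref{closure}. Thin links are A-links. It remains to show, in either theory, that an arborescent A-link is thin. We use induction on the number $n$ of rational tangles in a presentation of $L$.

If $n\le3$, then $L$ is a rational filling of some $Q_b+Q_c$. If $b$ or $c$ is $\infty$, then $L$ is split or a connected sum of two-bridge links, and the claim is clear. Otherwise infinitely many integer fillings are non-split two-bridge links, so $\Theta=\A$ for this tangle by (F3).

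If $n\ge4$, an interior edge of the trivalent tree describing $L$ gives $L=T_1\cup T_2$, where each $T_i$ is built from at most $n-2$ rational tangles. The inductive hypothesis applies to all rational fillings of $T_i$. Hence $\Theta(T_i)=\A(T_i)$, and $T_i$ is not exceptional. The two criteria in (F4) therefore coincide for $L$.
\end{proof}

Corollary~\ref{mont} follows from Theorem~\ref{main} and Proposition~\ref{lowprop}.

\section{Examples}\label{s:ex}

A triple in case (L2) with $e=-1$ is always high, since its negative has $e\le-2$. For such a triple, thinness depends only on whether it is low.

\begin{example}[Pretzel links]
Let $2\le a\le b\le c$. The pretzel link $P(-a,b,c)$ is $L(-\frac1a,\frac1b,\frac1c)$. If $a\ge3$, step (iii) of Definition~\ref{deflow} replaces $(a,b,c)$ with $(a-2,b-2,c-2)$. The process stops at $a=2$, where the triple is low, or at $a=1$, where it is low unless $b=1$. So these links are thin, in either theory, exactly when $a=b$ is odd. For Khovanov homology this agrees with the computations in \cite{Sta,Man}.
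\end{example}

\begin{example}[Beyond quasi-alternating links]
Let $\frac13\le c\le\frac25$ and consider $L(-\frac25,\frac13,c)$. One step of the recursion gives the slopes $-2$, $1$ and $c/(1-2c)$. Their sum is zero for $c=\frac13$ and positive otherwise. So the link is thin in both theories exactly when $c>\frac13$. None of these links is quasi-alternating, because no two of $\frac35,\frac13,c$ have sum greater than one \cite[Theorem~1]{Issa}. The value $c=\frac25$ gives Greene's knot $11n_{50}$, up to mirroring. The value $c=\frac38$ gives a thin knot of prime determinant $37$ that is not quasi-alternating.
\end{example}

\begin{example}[The role of the marks]
For $T=Q_{1/2}+Q_{-1/3}$, the set $D(T)$ is the interval from $0^\bullet$ to $(\half)^\circ$. For $T'=Q_{1/3}+Q_{-1/3}$, it is $\{0^\circ,0^\bullet\}$. The tangles $T'$ and $Q_0$ have the same thin fillings, namely all non-zero slopes. Nevertheless $T\cup Q_0$ is thin, whereas $T\cup T'$ is not, because $D(T)$ and $-D(T')$ share $0^\bullet$. Thus the thin filling spaces alone do not determine the outcome of gluing, even for arborescent tangles.
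\end{example}

\end{document}
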